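\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}

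\begin{document}

\title[Elementary proofs for tropical homotopies]{Elementary proofs for tropical homotopies of parametrized polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helminck, Henriksson and Ren showed that tropical data yield generically optimal homotopies for parametrized polynomial systems, and that for vertically parametrized systems the start ideals are binomial, radical complete intersections. We give short proofs of both statements that use no theorem of tropical geometry. The first rests on Cramer's rule over a valuation ring. The second rests on one row reduction and the fact that $n+1$ vectors in $\RR^n$ are dependent.
\end{abstract}

\maketitle

\section{Introduction}

Homotopy continuation finds the zeros of a polynomial system by deforming it to a simpler one and following the zeros back \cite{SW05}. Each path has to be tracked numerically, so one would like to have no more paths than the system has zeros. For sparse systems with independent generic coefficients, the polyhedral homotopies of Huber and Sturmfels \cite{HS95} achieve this. Leykin and Yu \cite{LY19} used tropical geometry to extend them to generic equations on a fixed variety.

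Helminck, Henriksson and Ren \cite{HHR24} carried the construction over to square parametrized systems that are generically zero-dimensional and radical. Their main result has a general part and a part that makes it explicit for an important class of systems:
\begin{enumerate}[label=(\Alph*)]
\item Scale the target parameters by generic powers of $t$. The zeros of the initial ideals of the resulting system are start solutions for homotopies that reach all isolated zeros of the target, and their number is the generic root count \cite[Algorithm 3.1]{HHR24}.
\item For vertically parametrized systems, these initial ideals are binomial, radical complete intersections \cite[Theorem 4.6]{HHR24}.
\end{enumerate}

In this paper, we prove (A) and (B) from textbook algebra and three classical facts: the Newton--Puiseux theorem, Hensel's lemma and Rouch\'e's theorem. No result of \cite{HHR24} is used. Polyhedral complexes, stable intersections and Gr\"obner bases do not appear.

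\subsection*{Contents of the paper and links to the existing literature}
Section~\ref{sec:background} fixes notation and proves three lemmas. The main one, Lemma~\ref{lem:points}, reads off the leading terms of finitely many points from their initial ideals. Its statement is known: it is a pointwise form of the zero-dimensional Fundamental Theorem with multiplicities, see \cite[Proposition 3.4.8]{MS15} and \cite{JMM08,LY19}. Our proof is the usual flatness argument, which for a finite set of points shrinks to Cramer's rule.

Section~\ref{sec:homotopies} proves (A) as Theorem~\ref{thm:main}. The plan of expanding the paths in Puiseux series and rescaling them is that of \cite{HS95,LY19,HHR24}. The argument in \cite{HHR24} imports the dimension theorem for tropical varieties to choose the powers of $t$, and the parameter continuation theorem \cite[Theorem 7.1.1]{SW05} to obtain the paths. It also needs the Fundamental Theorem to count them, as is explicit in \cite{LY19}. The three lemmas, together with Rouch\'e's theorem, take the place of these imports.

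Section~\ref{sec:vertical} proves (B) as Theorem~\ref{thm:vertical}, and here the route is different. The proof in \cite{HHR24} adds one variable per parameter, as in \cite{HR22}, and intersects a tropical linear space with tropical binomial hypersurfaces. It uses the transverse intersection theorem with multiplicities \cite{OP13}, tropical Gr\"obner bases, the initial ideals of linear spaces, and radicality results from \cite{ES96,HK12}. Later work on the zeros of these systems also relies on substantial theory: the transverse intersection theorem in \cite{FHH+26}, corner loci of conewise linear functions in \cite{EMM26}, and toric vector bundles in \cite{Che26}.

We stay in the original variables, sort the terms by weight, and row reduce. This step is familiar from Rinc\'on's description of tropical linear spaces by fundamental circuits \cite{Rin13}, and from the cancellations of Esterov, Mohr and Mukhina \cite{EMM26}. Lifting the simple zeros of an initial system is familiar too \cite{HS95,AI11}. Our point is that a count of ties between weights links these two steps, and nothing further is needed.

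The word ``generic'' in (B) refers to the valuations of the parameters, as it does in the algorithm and the proof in \cite{HHR24}. The wording of \cite[Definition 3.4]{HHR24} asks instead for a Zariski open set of parameters. Example~\ref{ex:zariski} shows that under this reading each of the three properties fails.

Section~\ref{sec:conclusion} contains closing comments.

\section{Background}\label{sec:background}

\begin{convention}
Throughout, we use the following notation.
\begin{enumerate}
\item $K=\CC\{\!\{t\}\!\}$ is the field of Puiseux series, with valuation $\val$, valuation ring $R$ and maximal ideal $\mm$. A bar denotes reduction modulo $\mm$, that is, setting $t=0$.
\item The parameters are $a=(a_1,\dots,a_m)$ and the variables are $x=(x_1,\dots,x_n)$. Zeros are always taken in the torus. Valuations, products of vectors, and powers such as $t^w$ are taken coordinatewise.
\item A statement holds for \emph{generic} $v\in\QQ^m$ if it holds outside a finite union of hyperplanes.
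\end{enumerate}
\end{convention}

The three classical facts are these.
\begin{description}
\item[Newton--Puiseux] The field $K$ is algebraically closed, and so is its subfield of series that converge for small $t\neq0$ \cite[Chapter 7]{Fis01}.
\item[Hensel] If $G\in R[x^\pm]^n$ and $p\in(\CC^*)^n$ is a zero of $\overline G$ with invertible Jacobian, then $G$ has a zero $z\in R^n$ with $\overline z=p$. This is the formal implicit function theorem over $\CC[[t^{1/d}]]$ \cite[Chapter 7]{Eis95}.
\item[Rouch\'e] Let $p$ be an isolated zero of multiplicity $\mu$ of $G\in\CC[x^\pm]^n$, and let $B\subseteq(\CC^*)^n$ be a closed ball around $p$ containing no other zero. After any small enough change of finitely many coefficients of $G$, there is no zero on $\partial B$ and there are $\mu$ zeros in $B$, counted with multiplicity \cite[Section 5.2]{GH78}.
\end{description}

\subsection{Parametrized polynomial systems}

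\begin{definition}
Let $\cF=(f_1,\dots,f_n)\in\CC[a][x^\pm]^n$ generate the ideal $\cI$. Substituting a point $Q$ for $a$ gives the system $\cF_Q$ and the ideal $\cI_Q$. Let $\cI_{\CC(a)}$ be the ideal generated by $\cF$ in $\CC(a)[x^\pm]$. The \emph{generic root count} is
\[ \ell\coloneqq\dim_{\CC(a)}\CC(a)[x^\pm]/\cI_{\CC(a)}. \]
The system is \emph{generically zero-dimensional} if $\ell<\infty$, and \emph{generically radical} if $\cI_{\CC(a)}$ is radical.
\end{definition}

\begin{lemma}\label{lem:specialize}
Let $\cF$ be generically zero-dimensional and generically radical. There is a nonzero $D\in\CC[a]$ with the following property. If $L\supseteq\CC$ is an algebraically closed field and $Q\in L^m$ satisfies $D(Q)\neq0$, then $\cF_Q$ has exactly $\ell$ zeros in $(L^*)^n$, all simple.
\end{lemma}
\begin{proof}
A finite reduced algebra over a field of characteristic zero has a primitive element. Thus $\CC(a)[x^\pm]/\cI_{\CC(a)}\cong\CC(a)[y]/\langle\chi\rangle$ with $\chi$ monic and separable of degree $\ell$. Only finitely many elements of $\CC(a)$ occur in $\chi$, in the two maps, and in the identities saying that the maps are well defined and mutually inverse. Let $D$ be a common denominator of these elements and of $1/\operatorname{disc}(\chi)$. Substituting $Q$ gives $L[x^\pm]/\cI_Q\cong L[y]/\langle\chi_Q\rangle\cong L^\ell$.
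\end{proof}

\begin{lemma}\label{lem:avoid}
Let $0\neq D\in\CC[a]$. For generic $v$, we have $D(Q)\neq0$ for all $Q\in(K^*)^m$ with $\val(Q)=v$.
\end{lemma}
\begin{proof}
Exclude the hyperplanes $\beta\cdot v=\beta'\cdot v$, where $\beta\neq\beta'$ are exponents of $D$. Then the terms of $D(Q)$ have distinct valuations and cannot cancel.
\end{proof}

\subsection{Tropical geometry}
We need only the definitions.

\begin{definition}
Let $w\in\RR^n$. The \emph{weight} of a term $cx^\alpha$ with $c\in K^*$ is $\val(c)+\alpha\cdot w$. For $0\neq f\in K[x^\pm]$, let $\trop(f)(w)$ be the least weight of a term of $f$. The \emph{initial form} $\initial_w(f)\in\CC[x^\pm]$ is the sum of the terms of least weight, with each coefficient replaced by its leading coefficient. For an ideal $I\subseteq K[x^\pm]$, put
\[ \initial_w(I)\coloneqq\langle\initial_w(f)\mid 0\neq f\in I\rangle,\qquad
\Trop(I)\coloneqq\{w\in\RR^n\mid 1\notin\initial_w(I)\}. \]
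For $w\in\QQ^n$, put
\[ f^{(w)}\coloneqq t^{-\trop(f)(w)}f(t^wx)\in R[x^\pm],\qquad 0^{(w)}\coloneqq0. \]
\end{definition}

The reduction of $f^{(w)}$ is $\initial_w(f)$. In particular, $\initial_0(I)$ is the reduction of $I\cap R[x^\pm]$.

\begin{lemma}\label{lem:points}
Let $J$ be the vanishing ideal of a finite set $Z\subseteq(K^*)^n$. For $w\in\QQ^n$ and $p\in(\CC^*)^n$, the multiplicity of $p$ as a zero of $\initial_w(J)$ is the number of points of $Z$ with valuation $w$ and leading coefficients $p$. Moreover, $\Trop(J)=\val(Z)$.
\end{lemma}
\begin{proof}
After substituting $t^wx$ for $x$, we may assume $w=0$. Let $Z_p$ be the set of $z\in Z\cap R^n$ with $\overline z=p$, let $N=|Z_p|$, and let $J_p$ be the vanishing ideal of $Z_p$.

We first discard the other points. Each $z\in Z\setminus Z_p$ has a coordinate $z_k$ that either lies outside $R$ or does not reduce to $p_k$. Put $h_z=1-x_k/z_k$ in the first case and $h_z=x_k-z_k$ in the second. The product $h\in R[x]$ of the $h_z$ satisfies $\overline h(p)\neq0$ and $hJ_p\subseteq J\subseteq J_p$. Hence
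\[ \overline h\cdot\initial_0(J_p)\subseteq\initial_0(J)\subseteq\initial_0(J_p), \]
so the two initial ideals agree locally at $p$. For every $k$, the polynomial $\prod_{z\in Z_p}(x_k-z_k)\in J_p$ reduces to $(x_k-p_k)^N$. So $\initial_0(J_p)$ has no zero other than $p$, and the multiplicity we want is the dimension of $\CC[x^\pm]/\initial_0(J_p)$.

Let $M\subseteq R^N$ be the image of $R[x^\pm]$ under evaluation at $Z_p$. The kernel of evaluation is $J_p\cap R[x^\pm]$, so $\CC[x^\pm]/\initial_0(J_p)\cong M/\mm M$. The $R$-module $M$ is spanned by the columns of the matrix $(z^\alpha)_{z\in Z_p,\,\alpha\in\ZZ^n}$, which has rank $N$ by interpolation. Its entries lie in a single ring $\CC[[t^{1/d}]]$, so it has a nonzero $N\times N$ minor of least valuation. By Cramer's rule, the columns of that minor are an $R$-basis of $M$. Hence $\dim_\CC M/\mm M=N$.

The Nullstellensatz now gives $\Trop(J)\cap\QQ^n=\val(Z)$. If some $w_k$ is irrational, then the terms of $\prod_{z\in Z}(x_k-z_k)\in J$ have distinct weights. Its initial form is then a unit, so $w\notin\Trop(J)$.
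\end{proof}

\section{Tropical homotopies}\label{sec:homotopies}

In this section, we recall the construction of \cite{HHR24} and prove that it is correct.

\begin{algorithm}[{\cite[Algorithm 3.1]{HHR24}}]\label{alg:main}\

\noindent\textbf{Input:} A generically zero-dimensional and generically radical system $\cF\in\CC[a][x^\pm]^n$, and target parameters $P\in(\CC^*)^m$.

\noindent\textbf{Output:} Homotopies $H^{(w)}$ with start solutions $V^{(w)}$.
\begin{enumerate}[label=\arabic*:]
\item Take a generic $v\in\QQ^m$ and put $Q\coloneqq t^vP$.
\item For each $w\in\Trop(\cI_Q)$, let $V^{(w)}$ be the multiset of zeros of $\initial_w(\cI_Q)$, and put $H^{(w)}\coloneqq\big(f_{1,Q}^{(w)},\dots,f_{n,Q}^{(w)}\big)$.
\item Return all pairs $(H^{(w)},V^{(w)})$.
\end{enumerate}
\end{algorithm}

To track a homotopy, we let $t$ run along an \emph{arc}: a continuous map $\gamma\colon[0,1]\to\CC$ with $\gamma(0)=0$, $\gamma(1)=1$ and $\gamma(\tau)\neq0$ for $\tau>0$. Rational powers of $\gamma(\tau)$ are defined by the continuous logarithm on $(0,1]$ that vanishes at $\tau=1$. A \emph{path} of $H^{(w)}$ is a continuous map $Y\colon(0,1)\to(\CC^*)^n$ such that $Y(\tau)$ is a zero of $H^{(w)}|_{t=\gamma(\tau)}$ for all $\tau$. It \emph{starts} at $p\in(\CC^*)^n$ if it tends to $p$ as $\tau\to0$, and it \emph{ends} at $p$ if it tends to $p$ as $\tau\to1$.

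\begin{theorem}\label{thm:main}
For generic $v$ and every $P\in(\CC^*)^m$, the output of Algorithm~\ref{alg:main} is finite and satisfies
\begin{enumerate}
\item $H^{(w)}|_{t=1}=\cF_P$, the points of $V^{(w)}$ are zeros of $H^{(w)}|_{t=0}$, and $\sum_w|V^{(w)}|=\ell$.
\end{enumerate}
Moreover, there is a finite set $\Sigma\subseteq\CC$ such that along every arc that avoids $\Sigma$ for $0<\tau<1$:
\begin{enumerate}[resume]
\item The number of paths of $H^{(w)}$ starting at $p$ is the multiplicity of $p$ in $V^{(w)}$. The paths are nonsingular for $0<\tau<1$.
\item An isolated zero of $\cF_P$ of multiplicity $\mu$ is the end of exactly $\mu$ of these $\ell$ paths.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $D$ from Lemma~\ref{lem:specialize}. By Lemma~\ref{lem:avoid}, $D(Q)\neq0$ for generic $v$ and all $P$. So $\cI_Q$ is the vanishing ideal of $\ell$ points $z^1,\dots,z^\ell\in(K^*)^n$. These points are convergent, since Lemma~\ref{lem:specialize} also applies to the field of convergent series.

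(1) Lemma~\ref{lem:points} gives the finiteness and the count. Setting $t=1$ in $H^{(w)}$ gives $\cF_P$, and setting $t=0$ gives elements of $\initial_w(\cI_Q)$.

(2) The element $D(Q)$ is a nonzero Laurent polynomial in some $t^{1/d}$. Let $\Sigma$ consist of the $d$th powers of its roots, and put $Q(\tau)=\gamma(\tau)^vP$. For $0<\tau<1$ we have $D(Q(\tau))\neq0$, so $\cF_{Q(\tau)}$ has exactly $\ell$ zeros, all simple. By the implicit function theorem, they form an $\ell$-sheeted covering of $(0,1)$, that is, $\ell$ disjoint continuous curves $X_1,\dots,X_\ell$. For small $\tau$, the values of $z^1,\dots,z^\ell$ at $t=\gamma(\tau)$ are $\ell$ distinct zeros that vary continuously. So we may number the curves such that $X_i(\tau)=z^i(\gamma(\tau))$ for small $\tau$.

The paths of $H^{(w)}$ are exactly the curves $\gamma^{-w}X_i$. Such a curve starts at $p\in(\CC^*)^n$ if and only if $z^i$ has valuation $w$ and leading coefficients $p$. Now apply Lemma~\ref{lem:points}.

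(3) By the above, the $\ell$ paths in (2) are the curves $\gamma^{-\val(z^i)}X_i$, one for each $i$. The factor in front tends to $1$ as $\tau\to1$, so it suffices to consider the $X_i$. Let $p$ be an isolated zero of $\cF_P$ of multiplicity $\mu$, and let $B$ be a ball as in Rouch\'e's theorem. For all $\tau$ close to $1$, exactly $\mu$ of the points $X_i(\tau)$ lie in $B$ and none lies on $\partial B$. Hence $\mu$ curves stay in $B$ and the others stay outside. Every accumulation point of the former as $\tau\to1$ is a zero of $\cF_P$ in $B$, so they converge to $p$.
\end{proof}

\begin{remark}[Target parameters and arcs]
If $V(\cI_P)$ is finite, then by (3) all of its points are reached. If it is infinite, finitely many paths cannot reach them all, so the word ``isolated'' is necessary. If $D(P)\neq0$, the $\ell$ paths end at the $\ell$ simple zeros of $\cF_P$, and the homotopies are optimal.

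The proof uses only that $D(Q(\tau))\neq0$ for $0<\tau<1$. For the segment $\gamma(\tau)=\tau$ and fixed $v$, this fails only if $P\in\bigcup_{0<\tau<1}\tau^{-v}V(D)$, a set of real dimension at most $2m-1$. So the segment works for almost all $P$, as observed in \cite{LY19}.
\end{remark}

\section{Vertically parametrized polynomial systems}\label{sec:vertical}

In this section, we find the initial ideals of a vertically parametrized system by linear algebra. The proof of Theorem~\ref{thm:vertical} is independent of Section~\ref{sec:homotopies} and of Lemma~\ref{lem:points}.

\begin{definition}
A system $\cF$ is \emph{vertically parametrized} if
\[ f_i=\sum_{j=1}^m c_{ij}\,a_j\,x^{\alpha_j}\qquad(i=1,\dots,n) \]
for a matrix $C=(c_{ij})\in\CC^{n\times m}$ and exponents $\alpha_1,\dots,\alpha_m\in\ZZ^n$, which need not be distinct.
\end{definition}

\subsection{Tropical data for homotopy construction}
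Given $v\in\QQ^m$ and $w\in\RR^n$, put $u_j\coloneqq v_j+\alpha_j\cdot w$. A \emph{tie} is a pair $(j,k)$ with $j\neq k$ and $u_j=u_k$. We call a set of pairs \emph{independent} if the vectors $e_j-e_k\in\RR^m$ are linearly independent.

\begin{lemma}\label{lem:ties}
For generic $v$ and every $w\in\RR^n$, the vectors $\alpha_j-\alpha_k$ of an independent set of ties are linearly independent. In particular, such a set has at most $n$ elements.
\end{lemma}
\begin{proof}
Let $E$ be an independent set of pairs that admits a nontrivial relation $\sum_E\lambda_{jk}(\alpha_j-\alpha_k)=0$, and fix one such relation. If all pairs in $E$ are ties for some $w$, then
\[ \sum_E\lambda_{jk}(v_j-v_k)=\sum_E\lambda_{jk}(u_j-u_k)=0. \]
By independence, this is a nontrivial linear condition on $v$. There are finitely many sets $E$.
\end{proof}

\begin{theorem}\label{thm:vertical}
Let $\cF$ be vertically parametrized and generically zero-dimensional. Then $\cF$ is generically radical. For generic $v$, every $Q\in(K^*)^m$ with $\val(Q)=v$, and every $w\in\Trop(\cI_Q)$, we have
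\[ \initial_w(\cI_Q)=\langle x^{\delta_1}-\kappa_1,\dots,x^{\delta_n}-\kappa_n\rangle \]
with $\kappa_i\in\CC^*$ and linearly independent $\delta_i\in\ZZ^n$. This ideal is a binomial, radical complete intersection with $|\det(\delta_1,\dots,\delta_n)|$ zeros.
\end{theorem}
\begin{proof}
The automorphism $a_j\mapsto a_jx^{-\alpha_j}$ of $\CC[a][x^\pm]$ turns the $f_i$ into linear forms in $a$. So $\cI$ is prime (compare \cite{FHP25}), and its localization $\cI_{\CC(a)}$ is radical.

If $\rank C<n$, then $\cI_{\CC(a)}$ has finite colength and fewer than $n$ generators, so it is the unit ideal by Krull's height theorem. Then $\cI$ contains a nonzero element of $\CC[a]$, and $\Trop(\cI_Q)$ is empty for generic $v$ by Lemma~\ref{lem:avoid}. From now on, let $\rank C=n$ and let $v$ be as in Lemma~\ref{lem:ties}.

\emph{Step 1: Row reduce.} The term $T_j\coloneqq Q_jx^{\alpha_j}$ has weight $u_j$. Number the terms so that $u_1\leq\dots\leq u_m$, and bring $C$ into reduced row echelon form $(c'_{ij})$. Let $r(1),\dots,r(n)$ be the pivot columns, and call the other columns free. Then $\cI_Q$ is generated by
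\[ g_i\coloneqq T_{r(i)}+\sum_{j>r(i),\ j\text{ free}}c'_{ij}T_j\qquad(i=1,\dots,n), \]
and the pivot term has least weight among the summands of $g_i$. It is not the only such summand, since otherwise $\initial_w(g_i)$ would be a unit. So there is a free column $s(i)$ with $c'_{i,s(i)}\neq0$ and $u_{s(i)}=u_{r(i)}$.

\emph{Step 2: Count ties.} The $n$ ties $(r(i),s(i))$ are independent, because each pivot occurs in just one of them. By Lemma~\ref{lem:ties}, the vectors $\delta_i\coloneqq\alpha_{r(i)}-\alpha_{s(i)}$ are linearly independent. A second choice $s'\neq s(i)$ for some $i$ would add the tie $(r(i),s')$, and the resulting $n+1$ ties would still be independent: the other pivots still occur only once, and $e_{r(i)}-e_{s(i)}$ and $e_{r(i)}-e_{s'}$ are not proportional. This is impossible. So $g_i$ has exactly two summands of least weight, and $\initial_w(g_i)$ is a unit times $x^{\delta_i}-\kappa_i$ for some $\kappa_i\in\CC^*$. Let $J\subseteq\initial_w(\cI_Q)$ be the ideal generated by these $n$ binomials.

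\emph{Step 3: Lift.} The endomorphism $x\mapsto(x^{\delta_1},\dots,x^{\delta_n})$ of $(\CC^*)^n$ is surjective with kernel of order $|\det(\delta_1,\dots,\delta_n)|$, so this is the number of zeros of $J$. At each zero $p$, the Jacobian $(\kappa_i\delta_{ik}/p_k)_{i,k}$ is invertible. Hence $J$ is radical.

The vector $w$ is rational, being the unique solution of $\delta_i\cdot w=v_{s(i)}-v_{r(i)}$ for $i=1,\dots,n$. By Hensel's lemma, each zero $p$ of $J$ lifts to a zero $z$ of $(g_1^{(w)},\dots,g_n^{(w)})$, so $t^wz$ is a zero of $\cI_Q$. For $0\neq f\in\cI_Q$ we get $f^{(w)}(z)=0$, and reduction gives $\initial_w(f)(p)=0$. By the Nullstellensatz, $\initial_w(\cI_Q)\subseteq\sqrt J=J$.
\end{proof}

\begin{corollary}
Algorithm~\ref{alg:main} applies to every generically zero-dimensional vertically parametrized system. For generic $v$, the homotopy $(g_1^{(w)},\dots,g_n^{(w)})$ has the same paths as $H^{(w)}$. Its start system is binomial, and its start solutions are the points of $V^{(w)}$, all nonsingular. The generic root count is the sum of the numbers $|\det(\delta_1,\dots,\delta_n)|$ over $w\in\Trop(\cI_Q)$.
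\end{corollary}
\begin{proof}
The two homotopies differ by a matrix that is invertible for $t\neq0$. The rest follows from Theorem~\ref{thm:main} and from Theorem~\ref{thm:vertical} and its proof.
\end{proof}

\begin{example}
Take the two ellipses of \cite[Example 4.5]{HHR24} at $Q=(t,1,1,t,1)$:
\[ tx_1^2+x_2^2+x_1+tx_2+1,\qquad 3tx_1^2+3x_2^2+5x_1+7tx_2+11. \]
For $w=0$, we order the terms as $x_2^2,\ x_1,\ 1,\ tx_1^2,\ tx_2$. Row reduction gives
\[ g_1=x_2^2-3+tx_1^2-tx_2,\qquad g_2=x_1+4+2tx_2. \]
Both pivots tie with the constant term, so $\delta_1=(0,2)$ and $\delta_2=(1,0)$. By Step~3, $\initial_0(\cI_Q)=\langle x_2^2-3,\,x_1+4\rangle$, and the start solutions are $(-4,\pm\sqrt3)$.
\end{example}

\subsection{Remarks on genericity}
The next example shows that the condition on $\val(Q)$ in Theorem~\ref{thm:vertical} cannot be replaced by a Zariski open condition on $Q$. It is not used in any proof.

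\begin{example}\label{ex:zariski}
Two conics with twelve independent coefficients form a vertically parametrized system. Write $y_k=x_k-1$, and let $b_1,b_2\in\CC[y]$ be any polynomials of degree at most two. The parameters $Q$ of the systems
\[ q_1=y_1\big(y_1-t-(1-t)y_2\big)+t^3b_1,\qquad q_2=y_2\big(y_2-t-(1-t)y_1\big)+t^3b_2 \]
form a product of infinite sets, which is Zariski dense in $K^{12}$. We claim that for all of them, $\initial_0(\cI_Q)$ equals $\langle y_1,y_2\rangle^2$ locally at $y=0$.

The reductions of $q_1$, $q_2$ and $(y_2q_1+y_1q_2)/t$ are
\[ y_1(y_1-y_2),\qquad y_2(y_2-y_1),\qquad y_1y_2(y_1+y_2-2), \]
and locally these generate $\langle y_1,y_2\rangle^2$. Conversely, Hensel's lemma for the system $t^{-2}q_k(ty)$ gives zeros $z^0,z^1,z^2$ of $\cI_Q$ at which $y/t$ reduces to $(0,0)$, $(1,0)$ and $(0,1)$. Let $f\in\cI_Q\cap R[x^\pm]$. Reducing the equations $f(z^0)=0$ and $(f(z^k)-f(z^0))/t=0$ shows that $\overline f$ and its partial derivatives vanish at $y=0$. This proves the claim.

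So $\initial_0(\cI_Q)$ is neither radical nor a complete intersection. It is not binomial either, because a nonzero binomial has no singular zero in the torus.
\end{example}

\section{Conclusion and outlook}\label{sec:conclusion}

We have derived the correctness of tropical homotopies from a count of leading terms (Section~\ref{sec:homotopies}), and the shape of their start systems in the vertical case from a count of ties (Section~\ref{sec:vertical}). The statements are those of \cite{HHR24}, with the genericity conditions made precise and with multiplicities recorded at both ends of the paths.

The proofs do not address how to find the points of $\Trop(\cI_Q)$ quickly. For vertically parametrized systems, algorithms for this task are developed in \cite{EMM26,FHH+26}. For the horizontally parametrized systems of \cite[Section 5]{HHR24}, it remains to be seen whether a similarly direct description of the start systems exists.

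\end{document}
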